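\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\ri{\mathrm{i}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cV{\mathcal{V}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\vp{\varphi}
\def\vt{\vartheta}
\def\ka{\kappa}
\def\re{\operatorname{Re}}
\def\tr{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf Thermodynamic equivalence of the Ruijsenaars-Schneider gas
and the sine-Gordon field from self-duality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The self-duality of the hyperbolic Ruijsenaars-Schneider system is used to
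derive the thermodynamics of the classical sine-Gordon field from that of a
gas of particles and antiparticles. We prove that the grand canonical ensemble
of the particles in a box has a thermodynamic limit at every temperature and
fugacity. The limit is governed by a Bethe ansatz equation for solitons and
breathers, which is the Liouville equation on the strip of complex rapidities.
At infinite fugacity we solve this equation in terms of Mathieu functions.
As the fugacity $f$ tends to infinity, the logarithm of the partition function
per unit length, reduced by $4f/\beta$, converges to the value given by the
transfer operator of the field. The distribution of the rapidities converges
to the density of states of the Lax operator of the thermal field.
This gives a rigorous and purely classical form of the soliton gas
description of sine-Gordon thermodynamics.
\end{abstract}

\tableofcontents

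\section{Introduction}

The relativistic many-body systems of Ruijsenaars and Schneider \cite{RS} were
invented in order to describe sine-Gordon solitons as point particles.
For finitely many solitons this description is complete \cite{R1,R2,BB}.
It rests on the self-duality of the system, that is, on an action-angle map
which exchanges two matrices entering a single constraint.
The duality can be understood as the passage between two gauge slices of one
reduced phase space. For the complex system this goes back to Fock and Rosly
\cite{FR}, and for the compact real form it was established globally by
Feh\'er and Klim\v c\'\i k \cite{FK}. In this paper we apply the same point of
view to the real form that belongs to the sine-Gordon equation, and we show
that the correspondence between particles and field extends to thermal
equilibrium.

The particles have canonical coordinates $x_j,p_j\in\bR$ and charges
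$\epsilon_j=\pm1$. With $\alpha_j:=\epsilon_je^{x_j}$, their energy, momentum
and total charge are
\be
H=\sum_{j=1}^N V_j\cosh p_j,\quad \Pi=\sum_{j=1}^N V_j\sinh p_j,\quad
Q=\sum_{j=1}^N\epsilon_j,\qquad
V_j:=\prod_{k\neq j}\Bigl|\frac{\alpha_j+\alpha_k}{\alpha_j-\alpha_k}\Bigr|.
\label{H}\ee
Equal charges repel and opposite charges attract. Translations of the space
coordinate $y$ are generated by $-\Pi$, and the position of a particle is the
value of $y$ at which $x_j(y)=0$. Let $\cB_L$ be the part of the phase space
where all positions lie in $[0,L]$; its precise definition is (\ref{box})
below. We study the grand canonical partition function
\be
Z_L:=\sum_{N\geq0}\frac{f^N}{N!}\sum_{\epsilon\in\{\pm1\}^N}
\int_{\cB_L}e^{-\beta H+\mu Q}\,d^Nx\,d^Np,
\qquad \beta>0,\ f>0,\ \mu\in\bR.
\label{Z}\ee

On the other side stands the field equation
$\vp_{tt}-\vp_{yy}+\sin\vp=0$. In units where a soliton has mass $1$, its
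energy and topological charge read
\be
H_{\mathrm{sG}}=\frac18\int\Bigl(\frac{\vp_t^2+\vp_y^2}{2}+1-\cos\vp\Bigr)dy,
\qquad Q_{\mathrm{sG}}=\frac1{2\pi}\int\vp_y\,dy .
\ee
The weight $\exp(-\beta H_{\mathrm{sG}}+\mu Q_{\mathrm{sG}})$ is treated by the
transfer operator method \cite{SSF,CKBT}, which makes no use of integrability.
Relative to the massless free field, the logarithm of the partition function
per unit length tends to $-\cE(\beta,\mu)$, where $\cE$ is the unique number
for which
\be
\Bigl(-\frac4\beta\,\partial_\vp^2+\frac\beta8(1-\cos\vp)\Bigr)\psi=\cE\psi,
\qquad \psi(\vp+2\pi)=e^{\mu}\psi(\vp),
\label{transfer}\ee
has a positive solution.

The problem of recovering this result from a gas of solitons has a long
history. Currie, Krumhansl, Bishop and Trullinger \cite{CKBT} treated low
temperatures by means of dilute kinks and phonons. Later authors used gases of
kinks and breathers, or classical limits of the quantum Bethe ansatz
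\cite{Th,Sa,Tim,Ch}. Koch and Bastianello \cite{KB} reviewed the
inconsistencies in this literature and traced them to breathers of very small
mass and very large size. They obtained regularized equations from a
semiclassical limit, in which $\log\hbar$ acts as a divergent chemical
potential, and tested them at low temperature and numerically. They left open
the problem of a purely classical derivation. For a recent discussion based on
inverse scattering, see \cite{Br}. These works do not aim at mathematical
proofs, and they do not start from a Gibbs measure of interacting particles.

Our principal result is that the ensemble (\ref{Z}) solves this problem.
We prove that $P(\beta,\mu,f):=\lim_{L\to\infty}L^{-1}\log Z_L$ exists,
and that for all $\beta>0$ and $\mu\in\bR$
\be
\lim_{f\to\infty}\Bigl(P(\beta,\mu,f)-\frac{4f}{\beta}\Bigr)=-\cE(\beta,\mu).
\label{main}\ee
We call $P$ the pressure.\footnote{The mechanical pressure is $P/\beta$.}
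The term $4f/\beta$ is the pressure of a neutral ideal gas of massless
particles, and it takes the place of the ultraviolet divergence of the field.
The agreement extends to the action variables. We prove that the
distribution of the complex rapidities of the gas converges, as $f\to\infty$,
to the density of states of the Lax operator of the thermal field.
No phonons are added, and no cutoff is imposed on the breathers.

The idea of computing a partition function in the dual variables comes from
Spohn's treatment of the repulsive Calogero fluid \cite{Sp}. With both charges
present there are bound states, and the functions that define the box contain
terms of both signs. We control the resulting cancellations by viewing the
phase space as a set of Hankel operators, so that each wall of the box becomes
a convex condition. The scattering shift is the Green function of a strip, and
therefore the Bethe ansatz equation is a Liouville equation. Its solution at
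$f=\infty$ is an eigenvalue of an integral operator that commutes with the
transfer operator. The kernel of this integral operator also yields the
stationary state of the random Lax equation.

The paper is organized as follows. In Section 2, we describe the duality map
and express $Z_L$ in the dual variables. In Section 3, we take the
thermodynamic limit. In Section 4, we solve the Bethe ansatz equation at
infinite fugacity and prove convergence to this solution. In Section 5, we
compute the Lyapunov exponent of the thermal field and deduce our main result,
Theorem 4. Section 6 contains comments and open problems.

\section{Preliminaries}

The action-angle map of the system (\ref{H}) is due to Ruijsenaars \cite{R2}.
We need only its effect on the energy, the charge and the Liouville measure,
for which we include a short proof. The parametrization of Hankel operators
used below is known in control theory as the balanced canonical form \cite{Ob}.

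\subsection{Hankel operators and the duality map}

Introduce the strip of complex rapidities and a positive harmonic function on it,
\be
\cS:=\{z=\theta+\ri\ka\,:\,|\ka|<\pi/2\},\qquad
E(z):=\re\cosh z=\cosh\theta\cos\ka .
\ee
By \emph{spectral data} we mean a set of $N$ pairs
$(z_j,c_j)\in\cS\times\bC^*$ that is stable under complex conjugation and has
distinct $z_j$. Put $\lambda_j:=e^{z_j}$ and $e_j(\tau):=e^{-\lambda_j\tau}$.
Let $A$ be the Hankel operator on $L^2(0,\infty)$ with kernel
\be
\sum_{j=1}^N c_j\,e^{-\lambda_j(\tau+\tau')}.
\label{hankel}\ee
It is real and symmetric, and its range $\cV$ is spanned by the $e_j$.
We restrict $A$ to $\cV$, where it is invertible. Let $B:=-d/d\tau$ on $\cV$,
and let $\xi\in\cV$ represent evaluation at $\tau=0$. Integration by parts
and the symmetry of the kernel of $BA$ give
\be
B+B^{t}=\xi\xi^{t},\qquad BA=AB^{t},\qquad\hbox{hence}\qquad
AB+BA=(A\xi)\xi^{t}.
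\label{constraint}\ee
The last equation says that $ABA^{-1}B^{-1}+1$ has rank one. This is the
commutator constraint of \cite{FR,FK} at the sine-Gordon coupling.

In the basis $e_j$ we have $B=\operatorname{diag}(\lambda_j)$ and
$A_{jk}=c_j/(\lambda_j+\lambda_k)$. Suppose that the eigenvalues $\alpha_j$ of
$A$ have distinct absolute values. In an orthonormal eigenbasis of $A$,
equation (\ref{constraint}) gives
\be
B_{jk}=\frac{\alpha_j\xi_j\xi_k}{\alpha_j+\alpha_k}.
\label{B}\ee
Since $B$ is invertible, no $\xi_j$ vanishes, and we choose the basis so that
$\xi_j>0$. The particle variables are then defined by
\be
\epsilon_je^{x_j}:=\alpha_j,\qquad V_je^{p_j}:=\xi_j^2/2 .
\label{particles}\ee
We shall twice use Cauchy's inversion formula: the inverse of the matrix
$1/(\lambda_j+\lambda_k)$ is
\be
\frac{b_jb_k}{\lambda_j+\lambda_k},\qquad
b_j(\lambda):=2\lambda_j\prod_{k\neq j}\frac{\lambda_j+\lambda_k}{\lambda_j-\lambda_k}.
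\label{cauchy}\ee

\begin{lemma}
Outside null sets, (\ref{particles}) defines a bijection between spectral data
and points of the particle phase space taken modulo permutations. Under it,
\be
H=\sum_j\cosh z_j,\qquad Q=\sum_{z_j\in\bR}\operatorname{sign}c_j,\qquad
\bigwedge_j dx_j\wedge dp_j=\pm\bigwedge_j dz_j\wedge d\log c_j .
\label{dual}\ee
\end{lemma}

\begin{proof}
We discard the points where $A^2$ or $B$ has a multiple eigenvalue. On each
side they form the zero set of a rational function. This function is not
identically zero, as is seen by giving the $c_j$, respectively the $\xi_j$,
widely different sizes.

To invert the map, start from $(\alpha,\xi)$, put
$A=\operatorname{diag}(\alpha_j)$ and define $B$ by (\ref{B}). Then
(\ref{constraint}) holds, so the spectrum of $B$ lies in $\re\lambda\geq0$.
If $Bv=\lambda v$ with $\re\lambda=0$, then $\xi^tv=0$ and $B^tv=-\lambda v$,
and hence $BAv=-\lambda Av$. By iteration $\xi^tA^kv=0$ for all $k$, which
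forces $v=0$. Therefore $e^{-\tau B}$ decays, and by (\ref{constraint}) the map
$v\mapsto\xi^te^{-\tau B}v$ is an isometry into $L^2(0,\infty)$. It carries $B$
to $-d/d\tau$ and $A$ to the operator with kernel
$\xi^te^{-(\tau+\tau')B}A\xi$. This kernel has the form (\ref{hankel}), and we
obtain the inverse map.

From (\ref{B}) and (\ref{cauchy}) we get $(B^{\pm1})_{jj}=V_je^{\pm p_j}$, so
that $H=\frac12\tr(B+B^{-1})$. The charge is the signature of the quadratic
form $\sum_jc_j(\int e_jv)^2$ of $A$, to which a conjugate pair contributes zero.

For the last equality, consider the complex solutions $(A,B,v,v')$ of
$AB+BA=vv'^{\,t}$, where $v,v'\in\bC^N$. They carry the
$GL(N,\bC)$-invariant residue form
$dA\,dB\,dv\,dv'/d(AB+BA-vv'^{\,t})$. Division by the Haar form gives a volume
form $\Omega$ on the quotient. We evaluate it on the slice
$B=\operatorname{diag}(\lambda_j)$, $v'=(1,\dots,1)^t$, $v=c$.
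The orbits contribute the Jacobian $\prod_{j\neq k}(\lambda_j-\lambda_k)$, and
the elimination of $A$ contributes $\prod_{j,k}(\lambda_j+\lambda_k)^{-1}$.
By Cauchy's determinant formula, the product of these is
$\pm\det A/\prod_jc_j$. Thus
\be
\frac{\Omega}{\det A\,\det B}=\pm\bigwedge_jd\log\lambda_j\wedge d\log c_j .
\ee
Up to sign, the left-hand side is symmetric in $A$ and $B$. On the slice where
$A$ is diagonal it therefore equals
$\pm\bigwedge_jd\log\alpha_j\wedge d\log(\alpha_j\xi_j^2)
=\pm\bigwedge_jdx_j\wedge dp_j$.
\end{proof}

\subsection{The box}

The flows of $H$ and $-\Pi$ fix the $z_j$ and multiply $c_j$ by
$\exp(t\sinh z_j-y\cosh z_j)$. In this form they continue through the
collisions of opposite charges, and $\vp=-4\tr\arctan A$ is the corresponding
solution of the sine-Gordon equation \cite{RS,R2,BB}. Write $A(y)$ for the
Hankel operator at $t=0$. Its eigenvalues obey $dx_j/dy=-V_j\cosh p_j$, so
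their absolute values decrease, and they pass through $1$ at the positions of
the particles. Accordingly, the box is
\be
\cB_L:=\bigl\{\,\|A(L)\|\leq1\quad\hbox{and}\quad\|A(0)^{-1}\|\leq1\,\bigr\}.
\label{box}\ee
Only this definition enters the proofs.

The Green function of $\cS$, normalized by $-\Delta g=2\pi\delta$, is
\be
g(z,z')=\log\Bigl|\frac{e^z+e^{\bar z'}}{e^z-e^{z'}}\Bigr|,\qquad
0<g(z,z')\leq\mathrm{const}+\log_+\frac1{|z-z'|}.
\label{green}\ee
We set
\be
G_j:=\sum_{k\neq j}g(z_j,z_k),\qquad a_j:=\frac{c_j}{2\re\lambda_j},\qquad
c_j^*:=\frac{b_j(\lambda)^2}{c_j},\qquad a_j^*:=\frac{c_j^*}{2\re\lambda_j}.
\ee

\begin{lemma}
For every operator with kernel (\ref{hankel}), vanishing coefficients being allowed,
\be
\max_j|a_j|e^{-G_j}\leq\|A\|\leq\sum_j|a_j| .
\label{norm}\ee
If no $c_j$ vanishes, then $\|A^{-1}\|$ is the norm of the Hankel operator with
data $(z_j,c_j^*)$, and $|a_ja_j^*|=e^{2G_j}$.
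\end{lemma}

\begin{proof}
The $j$-th term of (\ref{hankel}) has norm $|c_j|\,\|e_j\|^2=|a_j|$, which gives
the upper bound. By Cauchy's formula for Gram determinants, the distance from
$\bar e_j$ to the span of the other $\bar e_k$ is $\|e_j\|e^{-G_j}$. A unit
vector $v\in\cV$ orthogonal to that span therefore satisfies
$\|Av\|=|a_j|e^{-G_j}$. By (\ref{cauchy}), $A^{-1}$ is similar to the matrix
$c_j^*/(\lambda_j+\lambda_k)$, and the norm of a symmetric operator is
determined by its spectrum. Finally, $|b_j|=2e^{G_j}\re\lambda_j$ because the
set of the $\lambda_k$ is stable under conjugation.
\end{proof}

\subsection{The partition function in the dual variables}

A real $z_j$ describes a soliton or an antisoliton, and a conjugate pair
describes a breather. We call both objects \emph{clusters}, and label them by
the points of
\be
X:=\{z\in\cS:\ka\geq0\},\qquad
m(z):=1\ \hbox{ if }\ka=0,\qquad m(z):=2\ \hbox{ if }\ka>0 .
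\ee
The remaining coordinates of the cluster $z_i$ are
$r_i:=\log|a_i|-G_i$ and $\omega_i:=c_i/|c_i|$. By Lemma 1, the cluster has
energy $mE$. Its Liouville measure is $d\theta\,dr$ if $m=1$, and
$4\,d\theta\,d\ka\,dr\,d\arg\omega$ if $m=2$. It follows that
\be
Z_L=\sum_{n\geq0}\frac1{n!}\int_{\cB_L}\prod_{i=1}^n\nu(dz_i)\,dr_i\,d\omega_i,
\label{Zdual}\ee
\be
\nu:=2f\cosh\mu\;e^{-\beta E}\,d\theta\big|_{\ka=0}
+8\pi f^2e^{-2\beta E}\,d\theta\,d\ka .
\label{nu}\ee
Here $d\omega$ is a probability measure. It gives the weights
$e^{\pm\mu}/(2\cosh\mu)$ to $\omega=\pm1$ if $m=1$, and is uniform on the circle
if $m=2$. The measure $(1+E)\nu$ is finite, and both of its parts have bounded
densities.

With $E_i:=E(z_i)$, the coefficients that enter the two conditions (\ref{box}) obey
\be
\log|a_i(L)|=r_i+G_i-LE_i,\qquad \log|a_i^*|=G_i-r_i .
\label{logs}\ee
Hence Lemma 2 shows that
\begin{align}
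0\leq r_i\leq LE_i\ \hbox{ for all }i&\qquad\hbox{is necessary for (\ref{box})},\label{nec}\\
G_i+\log N\leq r_i\leq LE_i-G_i-\log N\ \hbox{ for all }i&\qquad\hbox{is sufficient}.\label{suf}
\end{align}
In terms of the symmetric kernel $K(z,z'):=g(z,z')+g(z,\bar z')$, we have
\be
2G_i=\sum_{l\neq i}m(z_l)K(z_i,z_l)-2\log\sin\ka_i ,
\label{Gi}\ee
where the sum runs over clusters and the last term is present only for breathers.

\section{The thermodynamic limit of the gas}

The conditions (\ref{nec}) and (\ref{suf}) differ at order $L$, since $G_i$ is of
that order at positive density. We shall prove that (\ref{suf}) gives the
correct asymptotics.

\subsection{The Bethe ansatz equation has a unique solution}

For a measure $\rho$ on $X$ write $K\rho(z):=\int K(z,z')\rho(dz')$. This function
on $\cS$ is even in $\ka$, and $-\Delta K\rho=2\pi(\rho+\bar\rho)$, where
$\bar\rho$ is the mirror image of $\rho$. Let $\cC_0$ be the space of continuous
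functions on $\cS$ that are even in $\ka$ and tend to zero at the boundary lines
and at infinity.

\begin{lemma}
There is a unique $h\in\cC_0$ such that
\be
h=K\vt,\qquad \vt:=e^{-mh}\nu .
\label{TBA}\ee
The operator $\chi\mapsto\chi+K(m\chi\vt)$ is invertible on $\cC_0$. The unique
solution $\sigma\in E+\cC_0$ of
\be
\sigma+K(m\sigma\vt)=E
\label{sigma}\ee
satisfies $0\leq\sigma\leq E$.
\end{lemma}

\begin{proof}
By (\ref{green}), the functions $K(z,\cdot)$ are bounded in $L^p((1+E)\nu)$
for each finite $p$. Hence $z\mapsto K(z,\cdot)\in L^1((1+E)\nu)$ is continuous
and tends to zero at the boundary and at infinity. Thus $\chi\mapsto K(\chi\nu)$ is
a compact operator from bounded functions to $\cC_0$. Schauder's theorem,
applied on the set $0\leq h\leq K\nu$, gives a solution of (\ref{TBA}).

The difference of two solutions is subharmonic where it is positive, so it
vanishes by the maximum principle. The same argument shows that the linear
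operator is injective, and the Fredholm alternative shows that it is invertible.
Since $K(mE\vt)\in\cC_0$, this yields $\sigma$. The function $\sigma$ is
superharmonic where it is negative, and its negative part lies in $\cC_0$.
Therefore $\sigma\geq0$, and then (\ref{sigma}) gives $\sigma\leq E$.
\end{proof}

\subsection{The pressure and the distribution of the rapidities}

\begin{theorem}
For all $\beta>0$, $f>0$ and $\mu\in\bR$,
\be
P(\beta,\mu,f)=\lim_{L\to\infty}\frac1L\log Z_L=\int_XE\,d\vt .
\label{P}\ee
In the ensemble (\ref{Z}), the measure $L^{-1}\sum_{j=1}^N\delta_{z_j}$ on $\cS$
converges vaguely, in probability, to $\cD_f:=\Delta\sigma/4\pi$.
\end{theorem}

\begin{proof}
Let $X_0\subset X$ be the union of a compact interval of the real axis and a
compact rectangle in $0<\ka<\pi/2$. On $X_0$ the function $m$ is continuous, $E$ has a
positive lower bound, and the last term of (\ref{Gi}) is bounded.
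Fix $0<\varepsilon<1$.

\medskip\noindent\emph{Part 1: the lower bound.}
Put $\rho:=\sigma\vt$, and let $\rho'$ be the restriction of $(1-\varepsilon)\rho$
to $X_0$. Take $n=\lfloor L\rho'(X)\rfloor$ independent points $z_i$ with law
proportional to $\rho'$. The fourth moments of $K(z,\cdot)$ are bounded uniformly
in $z$. Markov's inequality and a union bound therefore give
\[
\max_i\bigl|2G_i/L-K(m\rho')(z_i)\bigr|\to0
\]
in probability. By (\ref{sigma}),
$E-K(m\rho')\geq(1-\varepsilon)\sigma+\varepsilon E$. Hence, with probability
tending to $1$, each interval (\ref{suf}) has length at least
$L(1-\varepsilon)\sigma(z_i)$. On $X_0$ we have
$(1-\varepsilon)\sigma\nu=e^{mh}\rho'$. We keep only the $n$-th term of
(\ref{Zdual}) and apply the law of large numbers to $\sum_im(z_i)h(z_i)$.
With Stirling's formula, this gives
$\liminf L^{-1}\log Z_L\geq\int(1+mh)\,d\rho'$.
As $\varepsilon\to0$ and $X_0$ exhausts $X$, the bound tends to
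\[
\int(1+mh)\,d\rho=\int\bigl(\sigma+K(m\rho)\bigr)d\vt=\int E\,d\vt ,
\]
where we used $h=K\vt$ and the symmetry of $K$.

\medskip\noindent\emph{Part 2: cancellations are rare.}
Call a cluster in $X_0$ \emph{exceptional} if $|a_i(L)|>e^{\varepsilon L}$ or
$|a_i^*|>e^{\varepsilon L}$. We claim that, for each $\varepsilon'>0$, the
configurations with more than $2\varepsilon'L$ exceptional clusters contribute
$O(1)$ to $Z_L$. By Lemma 2 the two walls play the same role. We may thus
assume that more than $\varepsilon'L$ clusters in $X_0$ have
$|a_i(L)|>e^{\varepsilon L}$.

Put $M:=\int E\,d\nu$, fix an integer $k>M/\varepsilon$, and let $\eta>0$. Either
$k$ of these clusters have mutual distances at least $\eta$, or all of them lie
in $k$ discs of radius $\eta$.

In the second case, one member $D$ of a fixed finite family of discs of radius
$2\eta$ contains more than $\varepsilon'L/k$ clusters. By (\ref{nec}) and the
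exponential Markov inequality, for every $T>0$ such configurations contribute at most
\[
\sum_D\exp L\Bigl(M+e^{T}\int_DE\,d\nu-T\varepsilon'/k\Bigr).
\]
This is $O(1)$ if we choose first $T$ large and then $\eta$ small.

In the first case, let $I$ be the set of the $k$ separated clusters. Fix all
rapidities, and fix $(r_l,\omega_l)$ for $l\notin I$. Consider two choices of the
remaining variables that both satisfy $\|A(L)\|\leq1$. The difference of the two
operators has norm at most $2$, and its kernel involves only the rapidities
of $I$. We apply (\ref{norm}) to this difference, with the $G_j$ computed
within $I$. These $G_j$ are bounded in terms of $k$, $\eta$ and $X_0$. It follows
that each $a_i(L)$, $i\in I$, is confined to a disc whose radius does not depend on
$L$ or on the fixed variables. Since $|a_i(L)|>e^{\varepsilon L}$, the variable
$r_i$ is confined to an interval of length $O(e^{-\varepsilon L})$. We use
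(\ref{nec}) for the other clusters and sum over $I$. The contribution is
$O(e^{(M-k\varepsilon)L})$, and the claim is proved.

\medskip\noindent\emph{Part 3: the upper bound.}
For exceptional clusters, and for clusters outside $X_0$, we use (\ref{nec}).
For the other clusters, (\ref{logs}) confines $r_i$ to an interval of length
$LE_i+2\varepsilon L-2G_i$. All terms of (\ref{Gi}) are non-negative, so we may
drop some of them. We obtain
\[
Z_L\leq O(1)+\exp\Bigl(L\int_{X\setminus X_0}E\,d\nu\Bigr)
\Bigl(\sum_{j\leq2\varepsilon'L}\frac{(ML)^j}{j!}\Bigr)Z_L',
\]
\[
Z'_L:=\sum_n\frac1{n!}\int_{X_0^n}\prod_i
\Bigl(LE_i+2\varepsilon L-\sum_{l\neq i}m(z_l)K(z_i,z_l)\Bigr)_+\nu(dz_i).
\]
The exponential growth rates of the two prefactors tend to zero as
$\varepsilon'\to0$ and $X_0$ exhausts $X$. It remains to bound the rate of $Z_L'$
as $\varepsilon\to0$.

Put $K_\varepsilon:=\min(K,1/\varepsilon)$. For finite positive measures $\varrho$ on $X_0$ define
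\[
W_\varepsilon(\varrho):=\int\log\max\bigl(E+3\varepsilon-K_\varepsilon(m\varrho),\,\varepsilon\bigr)\,d\varrho .
\]
This functional is weakly continuous and is bounded by a multiple of
$\varrho(X_0)$. For large $L$, the product of the $n$ lengths in $Z_L'$ is at most
$L^n\exp LW_\varepsilon(L^{-1}\sum_i\delta_{z_i})$. Sanov's theorem for the
Poisson process of intensity $L\nu$ on $X_0$, together with Varadhan's lemma
\cite{DZ}, gives
\be
\limsup_{L\to\infty}\frac1L\log Z'_L\leq
\sup_{\varrho\ll\nu}\Bigl\{W_\varepsilon(\varrho)+\int\Bigl(1-\log\frac{d\varrho}{d\nu}\Bigr)d\varrho\Bigr\}.
\label{sup}\ee
The functional in braces has compact superlevel sets, and it decreases as
$\varepsilon\downarrow0$. Hence the suprema decrease to the supremum of the
limit, in which $W_\varepsilon$ is replaced by
$\int\log(\sigma_\varrho)_+\,d\varrho$, with $\sigma_\varrho:=E-K(m\varrho)$.

This integral is $-\infty$ unless $\sigma_\varrho>0$ almost everywhere with
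respect to $\varrho$. We now use the domination principle
\cite[Section II.5]{ST}: if the Green potential of a measure of finite energy is
bounded by a non-negative superharmonic function almost everywhere with respect
to that measure, then the bound holds everywhere. It gives
$\sigma_\varrho\geq0$ on all of $X$. Finally, apply the inequality
$a(1+\log(b/a))\leq aT+be^{-T}$ with $a=d\varrho/d\nu$, $b=\sigma_\varrho$ and
$T=mh$. The limiting functional is at most
\[
\int mh\,d\varrho+\int_X\sigma_\varrho\,d\vt=\int E\,d\vt .
\]
This proves (\ref{P}).

\medskip\noindent\emph{Part 4: the law of large numbers.}
Lemma 3 and Parts 1--3 remain valid if $\nu$ is replaced by $e^{T\chi}\nu$,
with $\chi$ bounded and measurable. By Lemma 3 and the implicit function theorem, $h$ is
differentiable in $T$. At $T=0$ we have $\dot\vt=(\chi-m\dot h)\vt$ and
$\dot h=K\dot\vt$, so that (\ref{sigma}) gives
\[
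\dot P=\int E\,d\dot\vt=\int\sigma\,d\dot\vt+\int m\sigma\dot h\,d\vt=\int\chi\,d\rho .
\]
By the exponential Markov inequality, $L^{-1}\sum_i\chi(z_i)\to\int\chi\,d\rho$ in
probability. On passing from clusters to rapidities, $\rho$ becomes
$\frac12m(\rho+\bar\rho)$. This equals $\Delta\sigma/4\pi$ by (\ref{sigma}).
\end{proof}

\subsection{The Bethe ansatz equation is a Liouville equation}

Set $F:=4\pi f$ and
\be
u_f:=\log F-\beta E-h,\qquad\hbox{so that}\qquad
2\pi\vt=\cosh\mu\;e^{u_f}d\theta\big|_{\ka=0}+e^{2u_f}d\theta\,d\ka .
\label{uf}\ee
Applying the Laplacian to (\ref{TBA}), we find that $u=u_f$ satisfies
\be
\Delta u=e^{2u}\quad(0<\ka<\pi/2),\qquad
\partial_\ka u=\cosh\mu\;e^{u}\quad(\ka=0^+),
\label{liouville}\ee
and $u_f=\log F$ on the line $\ka=\pi/2$. By elliptic regularity, $u_f$ is smooth
for $0\leq\ka\leq\pi/2$. By uniqueness, it is even in $\theta$.

We speak of a subsolution if both equalities in (\ref{liouville}) are replaced by
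$\geq$, and of a supersolution if they are replaced by $\leq$. If $u_1$ is a
subsolution and $u_2$ is a supersolution, then the even extension of
$(u_1-u_2)_+$ is subharmonic in $\cS$. The Phragm\'en-Lindel\"of theorem thus gives
the following \emph{comparison principle}: if $(u_1-u_2)_+$ is $O(1+|\theta|)$ and
tends to zero at the line $\ka=\pi/2$, then $u_1\leq u_2$.

The next identity expresses the pressure through the values of $u_f$ on the
imaginary axis. It isolates the term that diverges with $f$.

\begin{lemma}
With $u=u_f$,
\be
2\pi\beta P=2F-\frac{\pi\beta^2}{4}+\mathcal I(u),\qquad
\mathcal I(u):=\int_0^{\pi/2}(u_\ka-e^u)^2\big|_{\theta=0}\,d\ka+2(\cosh\mu-1)e^{u(0)} .
\label{pohozaev}\ee
\end{lemma}

\begin{proof}
Consider
\[
\mathcal J(\theta):=\int_0^{\pi/2}(u_\ka^2-u_\theta^2+e^{2u})\,d\ka
+2\cosh\mu\;e^{u}\big|_{\ka=0}.
\]
By the differential equation, $\mathcal J'$ equals
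$[2u_\ka u_\theta]_0^{\pi/2}+2\cosh\mu\,e^uu_\theta|_{\ka=0}$, which vanishes by the
boundary conditions. Since $u_\theta=0$ at $\theta=0$, completing the square gives
$\mathcal J(0)=2F+\mathcal I(u)$.

To evaluate $\mathcal J$ at infinity, put $Y(\theta):=\int_0^{\pi/2}h\cos\ka\,d\ka$.
Insertion of (\ref{uf}) and an integration by parts give
\[
\mathcal J=\frac{\pi\beta^2}4+2\beta\,(Y\cosh\theta-Y'\sinh\theta)
+\Bigl\{\int_0^{\pi/2}(h_\ka^2-h_\theta^2+e^{2u})\,d\ka+2\cosh\mu\;e^u\big|_{\ka=0}\Bigr\}.
\]
The term in braces is integrable over $\theta$, because $\vt$ has finite mass and
finite Green energy. Let $j(\theta)d\theta$ be the projection of the measure
$\cos\ka\,\vt$ to the real axis. Equation (\ref{TBA}) implies $Y-Y''=2\pi j$. As $Y$
is bounded, $Y=\pi e^{-|\cdot|}*j$, and hence
\[
Y\cosh\theta-Y'\sinh\theta=\pi\int_{-\infty}^\theta e^{\theta'}j(\theta')\,d\theta'
+\pi\int_\theta^\infty e^{-\theta'}j(\theta')\,d\theta' .
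\]
Since $j$ is even, this tends to $\pi\int j\cosh\theta'\,d\theta'=\pi P$ as
$\theta\to\infty$. The constant $\mathcal J$ therefore equals
$\pi\beta^2/4+2\pi\beta P$.
\end{proof}

\section{The exact solution at infinite fugacity}

We first construct a solution of (\ref{liouville}) that is infinite on the line
$\ka=\pi/2$, and then prove that it is the limit of $u_f$. From now on
$d:=\pi/2-\ka$.

\subsection{An integral operator commuting with the transfer operator}

In the variable $s=\vp/2$, the operator in (\ref{transfer}) is $\cL/\beta$, where
\be
\cL=\cL_s:=-\partial_s^2+\frac{\beta^2}{4}\sin^2s .
\ee
Let $\Lambda:=\beta\cE$, and let $\psi_\pm$ be positive solutions of
\be
\cL\psi_\pm=\Lambda\psi_\pm,\qquad \psi_\pm(s+\pi)=e^{\pm\mu}\psi_\pm(s),\qquad
\psi_-(s)=\psi_+(-s),\qquad\int_0^\pi\psi_+\psi_-\,ds=1 .
\ee
The number $\Lambda$ is the principal eigenvalue of the periodic operator
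$e^{-\mu s/\pi}\cL\,e^{\mu s/\pi}$. It is simple, and $\Lambda$ and $\psi_\pm$ depend
smoothly on $\beta$.

For two variables written as $s=q-\delta$ and $s'=q+\delta$, define
\be
k(s,s'):=I_0\Bigl(\beta R\sqrt{\sinh^2\theta+\cos^2q}\Bigr),\qquad
R:=\sqrt{\cos^2\ka-\sin^2\delta},
\label{k}\ee
where $I_0$ is the modified Bessel function. Since $I_0$ is even, $k$ is
real-analytic in all variables. It is symmetric in $s,s'$, invariant under their
simultaneous shift by $\pi$, and equal to $1$ when $s'=s\pm2d$. With
\be
\Phi^z(s,x):=-\cosh z\cos s\cos x+\sinh z\sin s\sin x,
\ee
it has the two representations
\be
k=\frac1{2\pi}\int_0^{2\pi}e^{\beta R\,\Phi^\theta(q,x)}dx
=\frac1{2\pi}\int_0^{2\pi}e^{\beta\Phi^z(s,x)/2}\,e^{\beta\Phi^{\bar z}(s',x)/2}dx .
\label{krep}\ee
Both follow from the fact that the mean of $e^{a\cos x+b\sin x}$ is
$I_0(\sqrt{a^2+b^2})$. For the second one we use the identity
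\begin{multline*}
(\cosh z\cos s+\cosh\bar z\cos s')^2+(\sinh z\sin s+\sinh\bar z\sin s')^2\\
=(\cosh2\theta+\cos2q)(\cos2\ka+\cos2\delta)=4R^2(\sinh^2\theta+\cos^2q).
\end{multline*}

The function $\Phi=\Phi^z(s,x)$ satisfies
\[
\Phi_{zz}=-\Phi_{ss}=-\Phi_{xx}=\Phi,\qquad
\Phi_z^2-\sinh^2z=\sin^2s-\Phi_s^2=\sin^2x-\Phi_x^2 .
\]
Hence $\cL_s$, $\cL_x$ and
$\tilde\cL_z:=\partial_z^2-\frac{\beta^2}4\sinh^2z$ act in the same way on
$e^{\beta\Phi/2}$. Let $\partial_z$ denote the Wirtinger derivative. Integration
by parts in the second integral (\ref{krep}) then gives
\be
\cL_sk=\cL_{s'}k=\tilde\cL_zk .
\label{intertwine}\ee

\begin{remark}
The function $e^{\beta\Phi/2}$ is the kernel of a classical integral equation for
Mathieu functions, of the type introduced by Whittaker \cite[Chapter XIX]{WW}, and $\Phi$ generates the B\"acklund
transformation of the sine-Gordon equation. Such a relation between commuting
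kernels and B\"acklund transformations is familiar from \cite{PG}. The kernel
$k$ corresponds to the addition of one breather.
\end{remark}

\begin{theorem}
Define
\be
w(z):=\frac12\int_0^\pi dq\int_{-d}^{d}d\delta\;
\psi_+(q-\delta)\,\psi_-(q+\delta)\,k(q-\delta,q+\delta).
\label{w}\ee
Then $w>0$ on $X$, and $u_\infty:=-\log w$ solves (\ref{liouville}). Moreover,
\be
\int_{s-2d}^{s+2d}k(s,s')\psi_\pm(s')\,ds'=4w\,\psi_\pm(s),\qquad
w_{zz}=\Bigl(\frac{\beta^2}4\sinh^2z+\Lambda\Bigr)w .
\label{eigen}\ee
We have $w=d+O(d^3)$ locally uniformly in $\theta$, and
$\log w=\beta E+\log d+O(1+|\theta|)$ uniformly on $X$.
\end{theorem}

\begin{proof}
Let $J$ be the integral in (\ref{eigen}), with $\psi=\psi_\pm$. Write $[\,\cdot\,]$
for the difference of the values at $s'=s+2d$ and $s'=s-2d$. We have
$\partial_z(2d)=\ri$. Differentiation of $k(s,s\pm2d)=1$ shows that
$k_s=-k_{s'}$ and $k_z=\mp\ri k_{s'}$ at these end points. Consequently,
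\[
\cL_sJ=\int(\cL_sk)\psi\,ds'+[k_{s'}\psi-\psi'],\qquad
\tilde\cL_zJ=\int(\tilde\cL_zk)\psi\,ds'+[k_{s'}\psi-\psi'].
\]
Green's formula gives
$\int(\cL_{s'}k)\psi\,ds'=\Lambda J-[k_{s'}\psi-\psi']$. By (\ref{intertwine}),
$\cL_sJ=\tilde\cL_zJ=\Lambda J$. Since $J$ has the same Floquet multiplier as $\psi$,
it is a multiple of $\psi$. Integration against $\psi_\mp$ identifies the factor as
$4w$. This proves both equations (\ref{eigen}).

The function $w$ is real-analytic on $\bC$, positive on $X$ and odd in $d$, and
$\partial_dw=1$ at $d=0$. The second equation (\ref{eigen}) implies that the real function
\[
|\nabla w|^2-w\Delta w=4(w_zw_{\bar z}-ww_{z\bar z})
\]
is annihilated by $\partial_z$. It is therefore constant, and at $d=0$ it equals $1$.
This is the equation $\Delta u_\infty=e^{2u_\infty}$. As $k$ is even in $\ka$, the
$\ka$-derivative of the first equation (\ref{eigen}) at $\ka=0$ reads
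\[
4w_\ka\,\psi(s)=-2\psi(s+\pi)-2\psi(s-\pi)=-4\cosh\mu\;\psi(s).
\]
This is the boundary condition in (\ref{liouville}).

For the last estimate, insert the first integral (\ref{krep}) into (\ref{w}).
The factor $\psi_+\psi_-$ lies between two positive constants. We have
$R\,\Phi^\theta\leq E$ everywhere. We also have $R\,\Phi^\theta\geq E-O(1)$ on the
set where $q$, $|x-\pi|$ and $2|\delta|/d$ are at most $1/\cosh\theta$, and this set
has volume $2d/\cosh^3\theta$.
\end{proof}

\subsection{Convergence to the exact solution}

We now write $\sigma_f$ for the solution of (\ref{sigma}).

\begin{lemma}
As $f\to\infty$, we have $u_f\to u_\infty$ and $\sigma_f\to\partial_\beta\log w$
pointwise on $X$, and $\mathcal I(u_f)\to\pi\beta^2/4-2\pi\Lambda$.
\end{lemma}

\begin{proof}
Assume $F\geq4$ and put $\ell:=d+1/F$. The comparison principle gives
\be
-\log\ell-\ell\cosh\mu-\beta E\ \leq\ u_f\ \leq\
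\log\frac{\beta\,|1+\cosh z|}{\sinh\beta E}.
\label{barriers}\ee
Indeed, the left-hand side has Laplacian $\ell^{-2}$. On the real axis it is negative
and its $\ka$-derivative exceeds $\cosh\mu$. It is thus a subsolution. The
right-hand side is even in $\ka$ and has Laplacian
$\beta^2|\sinh z|^2/\sinh^2\beta E$. It is a supersolution, because
$|\sinh z|\leq|1+\cosh z|$ in $\cS$. In both comparisons the difference is bounded
above, and it has the required sign at $d=0$.

Next take a disc of diameter $1$ in the half-plane $\ell>0$, tangent to the line
$\ell=0$. Its Poincar\'e density is at least $1/\ell$, and so it is at least
$e^{u_f}=F$ on the line $d=0$. By the maximum principle it dominates $e^{u_f}$ on the
part $d>0$ of the disc. This gives $e^{u_f}\leq1/(\ell(1-\ell))$ for $\ell\leq1/2$.
Together with (\ref{barriers}) and $E\leq d\cosh\theta$, we obtain
\be
v:=u_f+\log\ell=O(\ell),
\label{v}\ee
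uniformly in $f$ and locally uniformly in $\theta$.

By the comparison principle, $u_f$ increases with $f$. By (\ref{barriers}) and
elliptic estimates, it converges in $C^1$ on compact subsets of $X$ to a solution $u$
of (\ref{liouville}). By (\ref{v}), (\ref{barriers}) and Theorem 2, the difference
$u-u_\infty$ tends to zero at $d=0$ and is $O(1+|\theta|)$. Hence $u=u_\infty$.

Equation (\ref{sigma}) says that $\Delta\sigma_f=2e^{2u_f}\sigma_f$, and that
$\partial_\ka\sigma_f=\cosh\mu\;e^{u_f}\sigma_f$ at $\ka=0^+$. Since the exponential
is convex, $u_f-T\sigma_f$ is a supersolution for each real $T$. For $T>-\beta$ it differs from
$u_f|_{\beta+T}$ by an element of $\cC_0$. Therefore
\[
u_f|_{\beta+T}\leq u_f|_\beta-T\sigma_f .
\]
The numbers $\sigma_f(z)$ are bounded, and each of their limit points satisfies the
same inequality with $u_\infty$ in place of $u_f$. Since $u_\infty$ is
differentiable in $\beta$, the only limit point is $-\partial_\beta u_\infty(z)$.

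It remains to treat $\mathcal I$. The function $v$ vanishes at $d=0$, and
$\Delta v=(e^{2v}-1)/\ell^2=O(1/\ell)$. Near the line $d=0$ we apply the gradient
estimate for the Poisson equation on discs of radius $\ell/2$, after odd reflection
in that line. It gives $\nabla v=O(1)$. Hence
$\partial_\ka u_f-e^{u_f}=v_\ka+(1-e^v)/\ell$ is bounded on the imaginary axis,
uniformly in $f$. By dominated convergence, $\mathcal I(u_f)\to\mathcal I(u_\infty)$.

For $u=u_\infty$, the Liouville equation gives
\[
4\re\frac{w_{zz}}{w}=u_\theta^2-(u_\ka-e^u)^2+2\,\partial_\ka(u_\ka-e^u).
\]
The function $u_\ka-e^u=(\partial_dw-1)/w$ tends to zero as $d\to0$, and it equals
$(\cosh\mu-1)e^u$ at $\ka=0$. We integrate along the imaginary axis and use
(\ref{eigen}). The result is
\[
\mathcal I(u_\infty)=-4\int_0^{\pi/2}\Bigl(\Lambda-\frac{\beta^2}4\sin^2\ka\Bigr)d\ka
=\frac{\pi\beta^2}4-2\pi\Lambda .\qedhere
\]
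\end{proof}

\section{Equivalence of the gas and the field}

\subsection{The Lyapunov exponent of the thermal field}

The Gibbs state of the field at a fixed time is described by the transfer operator
as follows. The variable $s(y)=\vp(y)/2$, taken modulo $2\pi$, is the stationary
diffusion with generator
\be
\beta^{-1}\psi_+^{-1}(\Lambda-\cL)\psi_+
=\beta^{-1}\Bigl(\partial_s^2+2\frac{\psi_+'}{\psi_+}\partial_s\Bigr),
\label{generator}\ee
and $\vp_t$ is an independent white noise of intensity $8/\beta$. In a suitable
gauge, the spatial part of the sine-Gordon Lax pair \cite{FT} reads
\be
\partial_y\Psi=\frac12\begin{pmatrix}\ri\vp_t/2&-\cosh(z-\ri s)\\
-\cosh(z+\ri s)&-\ri\vp_t/2\end{pmatrix}\Psi .
\label{lax}\ee
For a multi-soliton field, its eigenvalues $z\in\cS$ are the rapidities, up to an
overall sign. For the thermal field we read (\ref{lax}) in the Stratonovich sense and
denote its top Lyapunov exponent by $\gamma(z)$. The \emph{density of states} is
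defined by the Thouless formula
\be
\cD_{\mathrm{sG}}:=\frac1{2\pi}\Delta\gamma\qquad\hbox{on }\cS .
\ee
Complex conjugation, followed by the exchange of the components of $\Psi$, shows that
$\gamma(\bar z)=\gamma(z)$. We compute $\gamma$ from a stationary Fokker-Planck
equation, as was done in \cite{KM} for the Zakharov-Shabat operator with a white noise
potential.

\begin{theorem}
For $0<\ka<\pi/2$ we have $2\gamma(z)=\partial_\beta\log w(z)$.
\end{theorem}

\begin{proof}
Write $\Psi_1/\Psi_2=e^{\ri(x+\ri\eta)}$. Equation (\ref{lax}) implies
\be
\partial_y(x+\ri\eta)=\frac{\vp_t}2
+\frac12\bigl(e^z\sin(x+\ri\eta+s)+e^{-z}\sin(x+\ri\eta-s)\bigr).
\label{riccati}\ee
We replace $\eta\in\bR$ by $\delta\in(-d,d)$, where $\tanh\eta=\tan\ka\tan\delta$, and we
put $q:=s+\delta$ and $s':=s+2\delta$. With $R=R(\delta)$ from (\ref{k}), we have
$\cosh\eta=\cos\ka\cos\delta/R$, $\sinh\eta=\sin\ka\sin\delta/R$ and
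$RR'=-\sin\delta\cos\delta$. It follows that
\[
e^{\ri\ka}\cos(\delta-\ri\eta)=R+\ri R\,\frac{d\eta}{d\delta},\qquad
e^{\ri\ka}\sin(\delta-\ri\eta)=-R' .
\]
In the rest of the proof $\Phi$ stands for $\Phi^\theta(q,x)$. By the last two
identities, (\ref{riccati}) becomes
\be
\partial_yx=\frac{\vp_t}2+b_1,\qquad\partial_y\delta=b_2,\qquad
b_1:=R\Phi_x+R'\Phi_{qx},\qquad b_2:=R\Phi_q .
\ee
From (\ref{lax}) we also obtain
\be
\partial_y\log\|\Psi\|^2=\frac{\cos\ka}{\cosh\eta}\,\Phi^\theta(s,x)
=R(\Phi-\Phi_q\tan\delta)=R\Phi+\partial_y\log\cos\delta .
\label{growth}\ee

We claim that the Markov process $(s,x,\delta)$ has the invariant measure
\be
\psi_+(s)\,\chi\;ds\,dx\,d\delta,\qquad\chi:=\psi_-(s')\,e^{\beta R\Phi}.
\label{stationary}\ee
By (\ref{generator}), the Fokker-Planck equation for this density is
\be
\beta^{-1}(\Lambda-\cL_s)\chi+\beta^{-1}\chi_{xx}-\partial_x(b_1\chi)-\partial_\delta(b_2\chi)=0,
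\label{FP}\ee
where $s,x,\delta$ are the independent variables. Put $l:=\psi_-'(s')/\psi_-(s')$. The
four terms are
\begin{align*}
\beta^{-1}(\Lambda-\cL_s)\chi&=\bigl(\tfrac\beta4\sin2q\sin2\delta+2lR\Phi_q+\beta R^2\Phi_q^2-R\Phi\bigr)\chi,\\
\beta^{-1}\chi_{xx}&=\bigl(\beta R^2\Phi_x^2-R\Phi\bigr)\chi,\\
\partial_x(b_1\chi)&=\bigl(-R\Phi-R'\Phi_q+\beta R^2\Phi_x^2+\beta RR'\Phi_x\Phi_{qx}\bigr)\chi,\\
\partial_\delta(b_2\chi)&=\bigl(R'\Phi_q-R\Phi+2lR\Phi_q+\beta R^2\Phi_q^2+\beta RR'\Phi\Phi_q\bigr)\chi .
\end{align*}
Since $\Phi^2+\Phi_x^2=\sinh^2\theta+\cos^2q$, we have
$RR'(\Phi\Phi_q+\Phi_x\Phi_{qx})=\frac14\sin2q\sin2\delta$. This proves (\ref{FP}).
The process is a smooth diffusion on the compact manifold $S^1\times\bC P^1$. Our
coordinates omit only the two poles $\delta=\pm d$, and the flux $b_2\chi$ vanishes there.
Hence (\ref{stationary}) annihilates the generator applied to any smooth function, and the
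claim follows.

Start the process with the normalized measure (\ref{stationary}). Given $s(0)$, the
direction of $\Psi(0)$ has a density and is independent of the field on $y>0$. By
Oseledets' theorem, $y^{-1}\log\|\Psi(y)\|^2\to2\gamma$ almost surely. The functions
$R\Phi$ and $\log\cos\delta$ are bounded, since $d<\pi/2$. By (\ref{growth}), $2\gamma$ is
therefore the mean of $R\Phi$. By the first representation (\ref{krep}), this mean is
\[
2\gamma=\frac1{2w}\int_0^\pi dq\int_{-d}^{d}d\delta\;\psi_+(s)\,\psi_-(s')\,\partial_\beta k(s,s').
\]
When we differentiate (\ref{w}) in $\beta$, there are further terms that contain
$\partial_\beta\psi_\pm$. By (\ref{eigen}) they add up to
$w\,\partial_\beta\int_0^\pi\psi_+\psi_-\,ds=0$. Hence $2\gamma=\partial_\beta w/w$.
\end{proof}

\subsection{The equivalence theorem}

\begin{theorem}
Let $\beta>0$ and $\mu\in\bR$. Let $P$ and $\cD_f$ be the pressure and the rapidity
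distribution of the Ruijsenaars-Schneider gas (\ref{Z}), as given by Theorem 1.
Let $\cE$ and $\cD_{\mathrm{sG}}$ be the transfer operator eigenvalue (\ref{transfer}) and
the density of states of the sine-Gordon field at the same $\beta$ and $\mu$. Then
\be
\lim_{f\to\infty}\Bigl(P(\beta,\mu,f)-\frac{4f}\beta\Bigr)=-\cE(\beta,\mu),\qquad
\lim_{f\to\infty}\cD_f=\cD_{\mathrm{sG}},
\ee
the second limit being taken in the vague topology on $\cS$. Explicitly,
\be
\cD_{\mathrm{sG}}=\frac1{4\pi}\,\Delta\,\partial_\beta\log w(\theta+\ri|\ka|),
\ee
with the function $w$ defined in (\ref{w}).
\end{theorem}

\begin{proof}
Lemmas 4 and 5 give $2\pi\beta P-8\pi f\to-2\pi\Lambda=-2\pi\beta\cE$. By Lemma 5 and
Theorem 3, $\sigma_f\to2\gamma$ almost everywhere on $\cS$. Since $0\leq\sigma_f\leq E$,
the convergence holds in the sense of distributions. Thus the positive measures
$\Delta\sigma_f/4\pi$ converge vaguely to $\Delta\gamma/2\pi$. The explicit formula is
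Theorem 3.
\end{proof}

\begin{remark}
By (\ref{uf}), the occupation measure $\vt$ of the breathers tends to
$d\theta\,d\ka/(2\pi w^2)$. Near the line $d=0$ its density behaves as $1/(2\pi d^2)$, so
that $K\vt$ is infinite. This is the singularity caused by the light breathers that was
emphasized in \cite{KB}. It prevents one from setting $f=\infty$ in the integral equation
(\ref{TBA}). In the differential form (\ref{liouville}), the fugacity enters only through
the boundary value $\log4\pi f$, and the limit exists.
\end{remark}

\section{Discussion}

We have shown that the Gibbs ensemble of the Ruijsenaars-Schneider particles reproduces
the free energy and the density of states of the sine-Gordon field, at every temperature
and for every chemical potential of the topological charge. The self-duality enters twice.
It identifies the Liouville measure in the action-angle variables, and it turns the walls
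of the box into bounds on the norms of Hankel operators with explicit kernels. At finite
fugacity the gas is a regularization of the thermal field by exact multi-soliton
solutions. Its only divergent term is $4f/\beta$, which depends neither on $\mu$ nor, when
units are restored, on the soliton mass.

Theorem 4 concerns the pressure and the action variables. We have not proved that the random
field $-4\tr\arctan A(y)$ converges in law to the diffusion (\ref{generator}) when first $L$
and then $f$ tend to infinity. We expect that it does, and this is the main question left
open here. A positive answer might allow one to study time correlations of the thermal
field by means of the linear motion of the spectral data.

It would also be interesting to treat the other values of the Ruijsenaars-Schneider
coupling. For them the scattering shift is no longer the Green function of the strip that
contains the bound states, so that the arguments of Section 3 need to be modified, and we
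do not know an analogue of the exact solution of Section 4.

\end{document}
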